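# A positive product formula for Jack polynomials with parameter 5/6

Claude

*Autonomous unpublished manuscript*

**Abstract.** For θ = 1/2, 1, 2 the normalized Jack polynomials are spherical functions, so they satisfy a product formula with a probability measure. Such a formula is conjectured for all θ > 0. We prove it for θ = 5/6, for positive arguments and any number of variables. It holds for all Heckman–Opdam hypergeometric functions of type A with this parameter. The measure is explicit: the Haar measure of the missing group is replaced by the power −1/6 of the discriminant on the space of hyperbolic plane curves.

**Contents**

1. Introduction
2. Hypergeometric functions and plane curves
3. Differential equations for the discriminant
4. Integrability of the discriminant
5. The equations in the sense of distributions
6. Restriction to curves of degree n
7. Proof of Theorems 1.1 and 1.2

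## 1. Introduction

### 1.1. Statement of the main result

Fix $n\ge2$ and put $\mathcal W=\{a_1\ge\dots\ge a_n>0\}$. The normalized Jack polynomials
$$\Phi_\lambda(a)=P_\lambda(a;\theta)/P_\lambda(1,\dots,1;\theta)$$
are eigenfunctions of the Calogero–Sutherland operator
$$L=\sum_i(a_i\partial_i)^2+\theta\sum_{i<j}\frac{a_i+a_j}{a_i-a_j}(a_i\partial_i-a_j\partial_j).$$
They belong to the family of Heckman–Opdam hypergeometric functions $\varphi_\xi(a)$, $\xi\in\mathbb C^n$. Namely, $\Phi_\lambda=\varphi_{\lambda+\rho}$, where $\rho=\frac\theta2(n-1,n-3,\dots,1-n)$.

Okounkov and Olshanski [OO] found all limits of $\Phi_\lambda$ as $n\to\infty$ and showed that they factor over the variables. For θ = 1/2, 1, 2 they explained this by the functional equation of spherical functions. For positive arguments that equation says that $\Phi_\lambda(a)\Phi_\lambda(b)$ is the average of $\Phi_\lambda$ over the spectra of products $AB$, where $A$ and $B$ have spectra $a$ and $b$ and uniformly random relative position.

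The factorization holds for every θ. One therefore asks whether the functional equation also survives, at finite $n$, when there is no group.

**Theorem 1.1.** *Let θ = 5/6. For every $n$ and all $a,b\in\mathcal W$ there is a unique compactly supported probability measure $m_{a,b}$ on $\mathcal W$ such that*
$$\varphi_\xi(a)\,\varphi_\xi(b)=\int\varphi_\xi(c)\,m_{a,b}(dc),\qquad \xi\in\mathbb C^n. \tag{1.1}$$
*In particular, (1.1) holds for all $\Phi_\lambda$. The measure is carried by the spectra of products of two positive definite real matrices with spectra $a$ and $b$.*

By uniqueness, $\delta_a*\delta_b=m_{a,b}$ defines a commutative and associative convolution of compactly supported probability measures. In random matrix terms, the β-multiplication of spectra is a true random operation for β = 2θ = 5/3.

### 1.2. The measure

Let $\mathcal B$ be the affine space of polynomials $f(x,z)$ of degree $n$ in which $z^n$ has coefficient 1. A real $f\in\mathcal B$ is *hyperbolic* if $f(x,\cdot)$ has only real roots for each real $x$. Denote the set of such $f$ by $\mathcal H$.

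The curve $f=0$ meets the line at infinity and the two axes in three $n$-tuples of points, which we write as $a,b,c$:
$$f_{\rm top}=\prod(z-a_ix),\qquad f(x,0)={\rm const}\prod(x+b_i),\qquad f(0,z)=\prod(z-c_i).$$
Here $f_{\rm top}$ is the part of degree $n$. Let $\mathcal H_+\subset\mathcal H$ be the set where $a,c\in\mathcal W$. There $b\in\mathcal W$ as well.

Put $V(a)=\prod_{i<j}|a_i-a_j|$ and $\det a=a_1\cdots a_n$, and set
$$\omega(da)=V(a)^{2\theta}(\det a)^{-\kappa}da,\qquad \kappa=\theta(n-1)+1 .$$
The operator $L$ is symmetric with respect to ω. Let Disc be the discriminant of plane projective curves of degree $n$, and define
$$\mu=|{\rm Disc}\,f|^{-1/6}\,df\ \text{ on }\mathcal H,\qquad \nu={\rm const}\,(\det a\,\det c)^{-\kappa}\mu\ \text{ on }\mathcal H_+ .$$

**Theorem 1.2.** *Let θ = 5/6. For a suitable constant, each of the pairs $(a,b)$, $(a,c)$, $(b,c)$ has distribution $\omega\otimes\omega$ under ν. For almost all $(a,b)$, the measure $m_{a,b}$ is the conditional distribution of $c$ given $a$ and $b$.*

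### 1.3. The origin of the number 5/6

We shall show that the conditional expectation from $c$ to $a$ commutes with $L$. This comes from a second order differential equation for ${\rm Disc}^{\,\theta-1}$. The only obstruction to such an equation sits at the curves with a cusp, where the discriminant is $4u^3+27v^2$. It vanishes at the exponent −1/6, because
$$(3\partial_u^2+u\,\partial_v^2)(4u^3+27v^2)^s=18\,s(6s+1)\,u\,(4u^3+27v^2)^{s-1}. \tag{1.2}$$
Most of the remaining work shows that worse singularities produce no boundary terms.

### 1.4. Related results

Formula (1.1) was conjectured for all nonnegative multiplicities by Rösler and Voit [RV], who also observed that it implies the analogous formula for Bessel functions (see [R1]). For its random matrix form see Gorin and Marcus [GM].

The case $n=2$ is classical [FK]. Symmetric spaces give θ = 1/2, 1, 2, and also θ = 4 for $n=3$. Rösler [R2] obtained continuous families in type BC, in which the parameter corresponding to θ stays equal to 1/2, 1 or 2. Mergny [Me] proved positivity in the additive high temperature limit.

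The present paper does not settle the conjecture for general θ, since the method is tied to (1.2). It also says nothing about arguments on the torus, or about the dual conjecture of Stanley [St] on the structure constants of Jack polynomials.

Several ideas are borrowed. Speyer [Sp] used hyperbolic curves with prescribed points on three lines to study Horn's problem. Carlen, Geronimo and Loss [CGL] derived product formulas from conditional expectations. Identity (1.2) is the classical singular solution of the Tricomi equation [BG]. Section 4 combines Teissier's integral dependence argument [T] with Mumford's inequality for multiplicities [Mu]. The cutoff argument in Section 5 is standard [HP].

## 2. Hypergeometric functions and plane curves

From now on θ = 5/6 and $s=\theta-1=-1/6$. A smooth or holomorphic function of an unordered tuple means such a function of its elementary symmetric polynomials $e_k$.

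### 2.1. The Plancherel theorem ([HS], [Op])

The function $\varphi_\xi(a)$ is entire in ξ, is smooth and symmetric in $a$, and equals 1 at $a=(1,\dots,1)$. It satisfies $L\varphi_\xi=((\xi,\xi)-(\rho,\rho))\varphi_\xi$.

Let $C=\{y_1>\dots>y_n\}$. Put $y=\log a$ and write $\omega=\delta(y)\,dy$. Locally uniformly in $\xi\in C$, as all gaps $y_j-y_{j+1}$ grow,
$$\delta(y)^{1/2}\varphi_{i\xi}=\sum_{w\in S_n}\mathbf c(iw\xi)e^{i(w\xi,y)}+O\big(e^{-\min(y_j-y_{j+1})}\big), \tag{2.1}$$
where $\mathbf c$ is the Harish-Chandra function. The map
$$\mathcal Uh=(2\pi)^{-n/2}\int_C h(\xi)\,\varphi_{i\xi}\,\mathbf c(i\xi)^{-1}d\xi$$
is unitary from $L^2(C)$ onto $L^2(\mathcal W,\omega)$. By the Paley–Wiener theorem, the compactly supported smooth symmetric functions form a core for $L$.

### 2.2. Hyperbolic curves

By the Helton–Vinnikov theorem [HV], [LPR], every $f\in\mathcal H$ equals $\det(z-xA-C)$ with real symmetric matrices $A,C$. Then $a,b,c$ are the spectra of $A$, $A^{-1}C$, $C$. Hence $f\mapsto(a,c)$ is proper on $\mathcal H$, and on $\mathcal H_+$
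$$\det c=\det a\,\det b,\qquad a_ib_n\le c_i\le a_ib_1. \tag{2.2}$$

We also use Rellich's theorem. If a monic polynomial in $z$ depends analytically on $x\in\mathbb R$ and has only real roots, then its roots can be chosen analytic in $x$. Thus a multiple root of a hyperbolic curve germ is a singular point, and this point is never a cusp.

The polynomial Disc is irreducible of degree $3(n-1)^2$. A linear substitution $g\in GL_3$ multiplies it by $(\det g)^{n(n-1)^2}$.

### 2.3. A versal family

The family $\mathcal B$ need not be versal at its singular members, so we enlarge it. Let $T$ be spanned by the monomials $x^iz^j$ with $j<n$ and $i+j\le2n$, and put $\mathcal X=z^n+T$.

The action $t\cdot f=t^{-n}f(tx,tz)$ gives the coefficient of $x^iz^j$ the *weight* $i+j-n$. Write $f=(f_-,a,\eta)$ for the coordinates of negative, zero and positive weight. Then $\mathcal B=\{\eta=0\}$.

Fix distinct nonzero real numbers $a_i^0$ and put $f^0=\prod(z-a_i^0x)$. In Sections 3–5, $f$ lies in a small polydisc about $f^0$, and only points $p=(x,z)$ near the origin are considered. In particular, the $-b_i$ are the $n$ small roots of $f(x,0)$.

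The algebra $\mathbb C[x,z]/(f^0_x,f^0_z)$ is spanned by the monomials with $j\le n-2$ and $i+j\le2n-4$. Let $T_0$ be their span, and note that $T_0$, $xT_0$ and $xzT_0$ lie in $T$. The set
$$\Sigma=\{(f,p): f=f_x=f_z=0\text{ at }p\}$$
is smooth, and $x,z$ are part of a coordinate system on it. By the preparation theorem:

**(2.3)** Every holomorphic function on Σ has the form $k(f)(p)$ with a holomorphic map $k:\mathcal X\to T_0$.

Let $\Delta(f)$ be the product of the $(n-1)^2$ critical values of $f$. It is a reduced equation of the set of singular curves, and it has weight $-n(n-1)^2$. On $\mathcal B$ the ratio $\Delta/{\rm Disc}$ is a unit of weight zero, so it depends on $a$ only.

The family $\mathcal X$ is versal at all singular points of each $f$ simultaneously [AGV]. So near any $f$
$$\Delta={\rm unit}\cdot\prod_p\Delta_p(t_p), \tag{2.4}$$
where $\Delta_p$ is the discriminant of the miniversal deformation at $p$, and the $t_p$ are disjoint groups of coordinates. For real $f$ we choose them compatibly with complex conjugation.

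## 3. Differential equations for the discriminant

Let
$$L_0=\sum_i\partial_i^2+2\theta\sum_{i<j}\frac{\partial_i-\partial_j}{c_i-c_j}.$$
We treat two cases together. In both, the operator $D$ acts on the variables $c$.

| case | $D$ | $g$ is a function of | $q(z)$ | $\ell$ | $w$ |
|---|---|---|---|---|---|
| (i) | $L_0$ | $c$ | $1$ | $x$ | 2 |
| (ii) | $L$ | $b,c$ | $z^2$ | $xz$ | 0 |

**Proposition 3.1.** *Near $f^0$ there is a holomorphic second order operator $\mathcal P$ with real coefficients, raising weights by $w$, such that*
$$\mathcal P(\Delta^s g)=\Delta^s\,Dg\quad\text{for all }g. \tag{3.1}$$

*Proof.* It suffices to find any holomorphic $\mathcal P$ satisfying (3.1). We can then take its homogeneous component of weight $w$ and the real part of that.

*Step 1. The symbol.* Let $z_i$ be the roots of $f(x,\cdot)$, and set
$$\Gamma(x;z,z')=\sum_i q(z_i)\frac{f(x,z)f(x,z')}{(z-z_i)(z'-z_i)},\qquad \Xi(p,p')=\frac{x\,\Gamma(x;z,z')-x'\,\Gamma(x';z,z')}{x-x'} .$$
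Omitting $x$ from the notation, Γ equals in the two cases
$$\Gamma_0=\frac{f(z)f_z(z')-f_z(z)f(z')}{z-z'},\qquad \Gamma_1=zz'\Gamma_0-zf_z(z)f(z')-z'f(z)f_z(z')+nf(z)f(z').$$
In particular,
$$\Gamma_0(z,z)=f_z^2-ff_{zz},\qquad \Gamma_1(z,0)=f(0)\,\big(nf(z)-zf_z(z)\big).$$

Put $Z=\{f=\ell=0\}$. The symmetric polynomial Ξ has two properties.

(a) $\Xi(p,p')=0$ if $p$ is singular and $p'$ is singular or lies in $Z$.

(b) $\Xi((0,c_i),(0,c_j))=\delta_{ij}\,q(c_i)f_z(0,c_i)^2$. In case (ii), $\Xi(p,p')=0$ if $p,p'\in Z$ and $z'=0$.

Indeed, for $x'=0$ we have $\Xi=\Gamma(x;z,z')$, and Γ vanishes whenever $z$ is a multiple root. In the other instances with $x\ne x'$, both terms of the numerator vanish. If $x=x'$, then $\Xi=\partial_x(x\Gamma)$, and the displayed formulas show that Γ has a double zero as a function of $x$.

The degree of Ξ is too high for it to lie in $T\otimes T$, and we now correct this. The forms $f^0$ and $zf^0_z$ are coprime. So modulo $(f,zf_z)$ every germ is a combination of monomials with $j<n$ and $i+j\le2n-2$, with coefficients holomorphic in $f$. Each monomial with $j<n$ that is not in $T$ is divisible by $x$. It is therefore congruent modulo $x\,(f,zf_z)$ to an element of $T$.

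Making this replacement in both arguments preserves (a) and (b). It turns Ξ into a holomorphic symmetric 2-tensor on $\mathcal X$.

*Step 2. An annihilator of $\Delta^s$.* Let $\mathcal P_0=\sum\Xi_{\alpha\beta}\partial_\alpha\partial_\beta$. At a curve whose only singularity is a node $p$, we have $X\Delta=X(p)\,\partial_0\Delta$ for $X\in T$. Here $\partial_0$ is the derivative in the constant term of $f$, and $\partial_0\Delta\neq0$. By (a), Δ divides $\Xi(d\Delta,d\Delta)$. Hence $\mathcal P_0\Delta^s=s\Delta^{s-1}h$ with $h$ holomorphic.

Consider the meromorphic function $E=h/\partial_0\Delta$ on Σ. Let $X$ be a holomorphic vector field. The operator $\mathcal P_0-X-U$ annihilates $\Delta^s$ for some holomorphic $U$ exactly when $X|_\Sigma=E$. By (2.3), such an $X$ exists if $E$ is holomorphic.

Outside a subset of codimension 2 in Σ, the curve has one node, two nodes, or one cusp. By Hartogs' theorem, it suffices to find an annihilator with symbol Ξ near a curve with two nodes or one cusp. For this purpose we may drop the unit in (2.4) and ignore derivatives in the coordinates absent from (2.4). Note that each vector field $X$ tangent to $\{\Delta=0\}$ gives the annihilator $X-s\,X\Delta/\Delta$.

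For two nodes, $\Delta=\delta_1\delta_2$. By (a), $\Xi_{11}\in(\delta_1)$, $\Xi_{22}\in(\delta_2)$ and $\Xi_{12}\in(\delta_1,\delta_2)$. So the symbol lies in the ideal generated by the tangent fields $\delta_1\partial_1$ and $\delta_2\partial_2$.

For a cusp, $\Delta=4u^3+27v^2$. Subtracting a multiple of the annihilator (1.2) removes the term $\partial_u^2$. The remaining symbol is $\partial_v\cdot X$, and $X$ is tangent to $\{\Delta=0\}$ by (a).

Thus there is a holomorphic $\mathcal P$ with symbol Ξ and $\mathcal P\Delta^s=0$.

*Step 3. The first order terms.* In case (i), let $\mathbf y=(e_1(c),\dots,e_n(c))$. In case (ii), let
$$\mathbf y=\big(e_1(b),\dots,e_n(b),\ e_1(c),\dots,e_{n-1}(c),\ e_n(c)/e_n(b)\big).$$
By the Weierstrass factorization of $f(x,0)$, these functions are holomorphic and independent at $f^0$. They depend only on $f$ modulo ℓ. The operator $D$ has polynomial coefficients in $\mathbf y$, since $L$ preserves the ideals $(e_n^k)$.

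Put $\mathcal Q=\Delta^{-s}\mathcal P\Delta^s$. By (a), for $g=g(\mathbf y)$ the field $\Xi(dg,\cdot)$ is tangent to $\{\Delta=0\}$, so $\mathcal Qg$ is holomorphic. By (b), $\mathcal Q-D$ acts on such functions as a derivation. Hence $\mathcal Qg-Dg=Xg$ for a holomorphic vector field $X$.

We claim that $X(p)=0$ on $\Sigma\cap\{\ell=0\}$. It suffices to consider a general curve with one node $p$ on one of the axes.

Let $r$ be the square of the difference of the two roots that collide on this axis. Then $Xr$ is a nonzero multiple of $X(p)$. By the Morse lemma, $r=\delta+y^2$. Here δ is a local equation of $\{\Delta=0\}$, and $y$ is a unit multiple of the coordinate of the critical point transversal to the axis. The functions δ and $y$ are independent.

By (b), $\Xi(dr,dr)=\sigma r$ with σ holomorphic. At our curve $\sigma=8q(c_i)$ on the axis $x=0$, and $\sigma=0$ on the axis $z=0$. In both cases a direct calculation gives $Dr=(\theta+\frac12)\sigma$.

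Write $\Xi(d\delta,d\delta)=\sigma_1\delta$. Since δ divides $\Xi(dr,d\delta)$, we also have $\Xi(dy,d\delta)=\tau\delta$ with τ holomorphic. Therefore
$$\sigma(\delta+y^2)=(\sigma_1+4y\tau)\delta+4y^2\,\Xi(dy,dy),$$
and at our curve $\sigma_1=\sigma=4\,\Xi(dy,dy)$.

The equation $\mathcal P\Delta^s=0$ gives $\mathcal Q\delta=(s+1)\sigma_1$ on $\{\delta=0\}$. Since $\mathcal Qy$ is holomorphic, $\mathcal Q(y^2)=2\,\Xi(dy,dy)$ on $\{y=0\}$. So at our curve
$$\mathcal Qr=(s+\tfrac32)\sigma=Dr,$$
which proves the claim.

By the claim and (2.3), $X=\ell k$ on Σ for some $k:\mathcal X\to T_0$. The field $X'=X-\ell k$ is tangent to $\{\Delta=0\}$ and acts on $\mathbf y$ in the same way as $X$. The operator $\mathcal P-(X'-s\,X'\Delta/\Delta)$ satisfies (3.1). ∎

## 4. Integrability of the discriminant

We write lct for the log canonical threshold [Ko]. If a holomorphic germ $G$ is real and $r<{\rm lct}(G)$, then $|G|^{-r}$ is locally integrable on the real points. This is seen on a log resolution defined over $\mathbb R$.

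**Proposition 4.1.** *(a) If $p$ is a singular point of multiplicity $m$, then ${\rm lct}(\Delta_p)>\dfrac{m}{6(m-1)}$.*

*(b) At $f^0$ we have ${\rm lct}(\Delta|_{\mathcal B})>1/6$.*

*Proof. Step 1. Arcs.* Let $G$ be the product of the critical values near $p$ in (a), and let $G=\Delta|_{\mathcal B}$ in (b). Let $T'$ be the tangent space of $\mathcal X$ or of $\mathcal B$, respectively.

The function $G$ is algebraic on an étale neighbourhood. By [ELM, Section 2], there are $k\ge1$ and a smooth irreducible family $\mathcal C$ of jets $f(x,z,t)$, of order at least $k$ in $t$, such that
$${\rm ord}_tG=k\ \text{ on }\mathcal C,\qquad {\rm codim}\,\mathcal C=k\cdot{\rm lct}(G).$$
These jets can be taken centred as near to the given point as we like.

For a general member of $\mathcal C$, let $\mathcal O$ be the sum of the completed local rings in $x,z,t$ at the relevant singular points of $f|_{t=0}$. Put $I=(f,f_x,f_z)\subset\mathcal O$, and let $\bar I$ be its integral closure. Up to a unit, $G$ is the determinant of multiplication by $f$ on the free $\mathbb C[[t]]$-module $\mathcal O/(f_x,f_z)$. Hence $t^k\in I$, and the multiplicities satisfy
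$$e(\bar I)=e(I)=\dim\mathcal O/I=k.$$

We claim that the tangent space to $\mathcal C$ lies in $\bar I$. Let $u$ be coordinates on $\mathcal C$, and take the normalized blowup of $I$ in the variables $(u,x,z,t)$. Over general $u$, each component of the exceptional divisor dominates $\mathcal C$. Near a general point of a component, choose coordinates that include $u$ and an equation $v$ of the component. Note that $t$ vanishes on the component.

Apply $v\partial_v$ to $f$ by the chain rule. This gives ${\rm ord}_v(tf_t)\ge{\rm ord}_vI$. Next apply a coordinate field $\partial_{u_i}$ of the new system, which does not decrease ${\rm ord}_v$. This gives ${\rm ord}_v f_{u_i}\ge{\rm ord}_vI$, where $f_{u_i}$ is the derivative at fixed $x,z,t$. The claim follows, and so
$$k\cdot{\rm lct}(G)\ \ge\ \dim T'[[t]]\big/(T'[[t]]\cap\bar I). \tag{4.1}$$

*Step 2. A lower bound for the colength.* Let $Y$ be $\mathbb P^2$ or $\mathbb P^1\times\mathbb P^1$. Let $S$ be the space of forms of a given positive degree or bidegree, and let $\deg Y$ be the degree of the corresponding embedding. Put $\Lambda=S[[t]]\cap\bar I$. Suppose that at $t=0$ the elements of Λ have finitely many common zeros on $Y$. We show that
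$$\dim S[[t]]/\Lambda\ \ge\ \frac{\dim S}{3\deg Y}\,e(I). \tag{4.2}$$

The resultant Res is a polynomial of degree $3\deg Y$ on $S^3$. It is fixed by $SL_3$ or $SL_2\times SL_2$, and this group acts irreducibly on $S$. By Kempf's theorem [Ke], a nonzero vector whose stabilizer lies in no proper parabolic subgroup is semistable. So some $SL(S)$-invariant Θ of degree $d>0$ does not vanish at Res.

Write $\Lambda=\gamma S[[t]]$ with a matrix γ. Three general elements of $\gamma S$ cut out a finite scheme in $Y\times{\rm Spec}\,\mathbb C[[t]]$. Its length is the $t$-order of their resultant, and it is at least $e(\bar I)$. Thus $t^{e(I)}$ divides ${\rm Res}\circ\gamma$. Now (4.2) follows from
$$\Theta({\rm Res}\circ\gamma)=(\det\gamma)^{3d\deg Y/\dim S}\,\Theta({\rm Res}).$$

*Step 3.* For (b), take forms of degree $n$ on $\mathbb P^2$. The lattice Λ contains $f$ and the multiples of $f_x,f_z$ by linear forms. So (4.2) applies, and its left side equals the right side of (4.1). Hence
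$${\rm lct}(G)\ge\frac{(n+1)(n+2)}{6n^2}>\frac16 .$$

For (a), versality shows that the right side of (4.1) is $\dim\mathcal O/\bar I$. Consider one singular point of $f|_{t=0}$, of multiplicity $m'\le m$, which contributes $k'$ to $k$. Choose linear coordinates centred there in which $f$ is a unit times a Weierstrass polynomial $g$ of degree $m'$ in $z$.

Take forms of bidegree $(k',m'-1)$. Then Λ contains $x^{k'}z^j$ for $j<m'$, and also the truncation of $g_z$ modulo $x^{k'}$. So (4.2) applies, and the local colength of $\bar I$ is at least
$$\frac{(k'+1)\,m'}{6(m'-1)}>\frac{m}{6(m-1)}\,k'.$$
Summing over the singular points gives (a). ∎

## 5. The equations in the sense of distributions

Fix a small interval about $x=0$. For real $f\in\mathcal X$ near $f^0$, put $F(f)=|\Delta(f)|^s$ if $f(x,\cdot)$ has only real roots on this interval, and $F(f)=0$ otherwise. By Section 2.2, this condition is closed, and it is locally constant off $\{\Delta=0\}$. By (2.4) and Proposition 4.1, $F$ is locally integrable.

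**Proposition 5.1.** *A holomorphic operator of order at most 2 that annihilates $\Delta^s$ annihilates the distribution $F$.*

*Proof.* Near a point of its support, $F$ is a unit times a product of functions of separate variables. Each pair of conjugate singular points contributes $|\Delta_p|^{2s}$. Each real singular point contributes a function $F_p$, equal to $|\Delta_p|^s$ on the deformations that are hyperbolic near $p$ and to 0 elsewhere.

The external tensor product of cyclic $\mathcal D$-modules is exact, and it commutes with passing to the associated graded modules for the order filtration. So an annihilator of $\prod\Delta_p^s$ of order at most 2 lies in the left ideal generated by annihilators of order at most 2 of the single factors and by the derivatives in the absent coordinates. We may therefore treat one factor at a time. Let $Q\Delta_p^s=0$, with $Q$ of order at most 2.

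*Nonreal points.* Let $\mathsf b$ be the Bernstein–Sato polynomial of $\Delta_p$. Its functional equation in the conjugate variables gives
$$\mathsf b(s)\,\mathsf b(s+1)\cdots\mathsf b(s+j-1)\,|\Delta_p|^{2s}=\bar B\,\big(\bar\Delta_p^{\,j}|\Delta_p|^{2s}\big),$$
where $\bar B$ is an antiholomorphic operator. It commutes with $Q$. For large $j$, the function in brackets is $C^2$ and is killed by $Q$. The largest root of $\mathsf b$ is $-{\rm lct}(\Delta_p)$ [Ko, 10.6], which is less than $s$. Hence $Q|\Delta_p|^{2s}=0$.

*Real nodes.* Here $F_p=\delta_+^s$, and $Q$ is a left multiple of $\delta\partial_\delta-s$. So $QF_p=0$.

*Other real points.* Suppose that $F_p\in L^r_{\rm loc}$, and that $QF_p$ is supported on an analytic set of codimension $N$, where
$$N(1-1/r)>2. \tag{5.1}$$
Then $QF_p=0$. Indeed, cut off a test function to the ε-neighbourhood of this set. Its derivatives of order at most 2 are $O(\varepsilon^{-2})$, and the neighbourhood has volume $O(\varepsilon^N)$. By Hölder's inequality the pairing tends to 0.

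For simple singularities we use induction on the Milnor number. By the inductive hypothesis and the reduction to single factors, $QF_p$ is supported at the origin of the miniversal base. Cusps are not hyperbolic, so $N\ge3$. The base is the quotient of a vector space by a Weyl group, and $\Delta_p$ pulls back to the square of the Jacobian [AGV]. Hence ${\rm lct}(\Delta_p)>1/2$. We can take $r>3$, and (5.1) holds.

For nonsimple singularities we use induction on the multiplicity $m\ge3$. Now $QF_p$ is supported on the curves having a nonsimple point of multiplicity $m$. Their codimension is at least 6 [AGV], and it is also at least $\binom{m+1}2-2$. So $N\ge2m$. Proposition 4.1(a) allows $r>m/(m-1)$, and (5.1) holds again. ∎

The proposition applies to $\mathcal P$. It also applies to the first order annihilators attached to the fields $\Xi(dy_i,\cdot)$, where $y_i$ are the components of $\mathbf y$. By the Leibniz rule and (3.1),
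$$\mathcal P(Fg)=F\,Dg \tag{5.2}$$
as distributions, for every smooth $g$ of the kind allowed in case (i) or (ii).

## 6. Restriction to curves of degree n

**Proposition 6.1.** *There are a neighbourhood of $a^0$ and a differential operator $\mathcal L$ with smooth coefficients on it, with the following property. Let $\chi(a)$ be smooth and compactly supported in this neighbourhood. Let $\psi(b)$ be smooth, and let $u(c)$ be smooth with compact support. Then*
$$\int\chi(a)\,(L_0u)(c)\,d\mu=0, \tag{6.1}$$
$$\int\chi(a)\,\psi(b)\,(Lu)(c)\,d\mu=\int(\mathcal L\chi)(a)\,\psi(b)\,u(c)\,d\mu. \tag{6.2}$$

*Proof.* The action $t\cdot f$ fixes $a$, rescales $b$ and $c$, and multiplies μ by a constant. So we may assume that $u$ is supported near $c=0$. By Section 2.3, we may also replace μ by $F\,df_-\,da$.

Put $g=u$ in case (i), and $g=\psi u$ in case (ii). For $\eta=0$, the support of $\chi Fg$ has small $f_-$, by Section 2.2. Since hyperbolicity is a closed condition, the same is true for small η.

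Choose a smooth function $\phi(\eta)$ with small support and integral 1, and put $\chi_1(f)=\chi(a)\phi(\eta)$. Test (5.2) against $\chi_1(\varepsilon^{-1}\cdot f)$ and substitute $\eta=\varepsilon\cdot\zeta$. The transpose $\mathcal P^t$ raises weights by $w$. Therefore
$$\int\chi(a)\phi(\zeta)\,(F\,Dg)(f_-,a,\varepsilon\cdot\zeta)=\varepsilon^w\!\int(\mathcal P^t\chi_1)(\varepsilon^{-1}\cdot f_-,a,\zeta)\,(Fg)(f_-,a,\varepsilon\cdot\zeta), \tag{6.3}$$
where both integrals are over $df_-\,da\,d\zeta$.

As $\varepsilon\to0$, we have $\varepsilon^{-1}\cdot f_-\to0$ uniformly, and $F(f_-,a,\varepsilon\cdot\zeta)\to F(f_-,a,0)$ almost everywhere. We need uniform integrability along some sequence of values of ε.

Put $\tilde\Delta=\Delta(f_-,a,\varepsilon\cdot\zeta)$, with ε regarded as a variable. By Proposition 4.1(b), there is a rational $r$ with $1/6<r<{\rm lct}(\Delta|_{\mathcal B})$. By inversion of adjunction [KM, 5.50], the pair $\{\varepsilon=0\}+r\{\tilde\Delta=0\}$ is purely log terminal near $\varepsilon=0$.

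This means that, on a real log resolution, the density
$$|\tilde\Delta|^{-r}\,df_-\,da\,d\zeta\,d\varepsilon/|\varepsilon|$$
has exponent −1 along the strict transform of $\{\varepsilon=0\}$, and exponents greater than −1 along all other divisors. Integrating first across the strict transform, we see that its integral over $\varepsilon_0\le\varepsilon\le2\varepsilon_0$ stays bounded as $\varepsilon_0\to0$. So along some sequence $\varepsilon\to0$, the functions $F(f_-,a,\varepsilon\cdot\zeta)$ are bounded in $L^{6r}$, and $6r>1$.

We can now pass to the limit in (6.3). For $w=2$ we get (6.1). For $w=0$ we get (6.2), with
$$(\mathcal L\chi)(a)=\int(\mathcal P^t\chi_1)(0,a,\zeta)\,d\zeta.\qquad∎$$

## 7. Proof of Theorems 1.1 and 1.2

### 7.1. The distributions of the pairs

Take $\chi\ge0$ as in Proposition 6.1, and let $\mu_\chi$ be the distribution of $c$ under $\chi(a)\mu$. It is locally finite, by Proposition 4.1(b) and homogeneity.

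Scaling $c$ by $t$, with $a$ fixed, multiplies $df$ by $t^{\binom{n+2}3}$ and Disc by $t^{n(n-1)^2}$. So $\mu_\chi$ is homogeneous of degree
$$\binom{n+2}3-\frac{n(n-1)^2}6=n+\theta n(n-1)=:N_0 .$$

Let $p$ be a homogeneous symmetric polynomial of degree $d$, and put $G=e^{-|c|^2/2}$. We have
$$L_0(pG)=\big(L_0p-2dp+(|c|^2-N_0)p\big)G,\qquad \int|c|^2pG\,d\mu_\chi=(d+N_0)\int pG\,d\mu_\chi .$$
The second identity follows from homogeneity. Since $\mu_\chi$ is tempered, (6.1) applies to $u=pG$ and gives
$$d\int pG\,d\mu_\chi=\int(L_0p)\,G\,d\mu_\chi.$$
This recursion determines all moments of $G\mu_\chi$ from its mass, and the moments determine the measure. The measure $V(c)^{2\theta}dc$ satisfies the same recursion. Hence $\mu_\chi$ is a multiple of it.

The exchange of $A$ and $C$ in Section 2.2 permutes the coefficients of $f$ and preserves μ. It sends $(a,b,c)$ to $(c,b^{-1},a)$. Therefore $(a,c)$ has distribution ${\rm const}\,V(a)^{2\theta}V(c)^{2\theta}\,da\,dc$ under μ. After normalization, it has distribution $\omega\otimes\omega$ under ν.

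The involution $f\mapsto f(-z,-x)/\det a$ of $\mathcal H_+$ sends $(a,b,c)$ to $(a^{-1},c,b)$. It multiplies $df$ by $(\det a)^{-(n+1)(n+2)/2}$ and $|{\rm Disc}|$ by $(\det a)^{-3(n-1)^2}$. So it multiplies μ by
$$(\det a)^{-(5n+1)/2}=(\det a)^{-3\kappa}.$$
By (2.2), it preserves ν. The measure ω is invariant under inversion. The two involutions therefore give the first assertion of Theorem 1.2.

### 7.2. Commutation with L

Let $\psi\ge0$ be smooth and compactly supported in $\mathcal W$, with $\int\psi\,d\omega=1$. Under the measure $\psi(b)\nu$, both $a$ and $c$ have distribution ω. Let $Ku(a)$ be the conditional expectation of $u(c)$ given $a$ for this measure. Then $K$ is a contraction in $L^2(\omega)$ and in $L^\infty$. By (2.2), it moves supports by a bounded distance in the coordinates $y=\log a$.

The density $d\nu/d\mu$ is a function of $a$ times a function of $b$. So, after conjugating $\mathcal L$, identity (6.2) reads
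$$\langle KLu,\chi\rangle=\langle Ku,\mathcal L\chi\rangle,$$
with $\mathcal L$ independent of ψ. Let the support of ψ shrink to $(1,\dots,1)$. By (2.2), $Ku\to u$ and $KLu\to Lu$, and therefore $\mathcal L=L$. Thus
$$\langle KLu,\chi\rangle=\langle Ku,L\chi\rangle \tag{7.1}$$
for all test functions χ supported away from the walls of $\mathcal W$.

For a general smooth symmetric test function χ, cut it off at distance ε from the walls. The error in (7.1) is $O(\varepsilon^{-2}\varepsilon^{2\theta+1})$, which tends to 0. So (7.1) holds on a core, and $K$ commutes with $e^{itL}$.

### 7.3. The operator K is a multiplier

Let $h\in C_c^\infty(C)$, and let $O$ be a neighbourhood of its support with compact closure in $C$. Consider $\delta^{1/2}e^{itL}\mathcal Uh$ on the set $y\in2tO$ as $t\to+\infty$.

In (2.1), the remainder contributes an exponentially small amount. The terms with $w\ne1$ are negligible by nonstationary phase. Up to a constant phase, the term $w=1$ is the free Schrödinger wave with Fourier transform $h$. Its $L^2$ norm on $2tO$ tends to $\|h\|$. Since $\mathcal U$ is unitary, the norm of $e^{itL}\mathcal Uh$ outside $2tO$ tends to 0.

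Now let $h,h'$ have disjoint supports. Since $K$ moves supports by a bounded distance,
$$\langle K\mathcal Uh,\mathcal Uh'\rangle=\langle Ke^{itL}\mathcal Uh,\,e^{itL}\mathcal Uh'\rangle\longrightarrow0 .$$
Hence the bounded operator $\mathcal U^{-1}K\mathcal U$ is multiplication by a function $k(\xi)$.

The adjoint $K^*$ preserves compactness of supports. Testing against a countable dense family of test functions, we find that for almost every $\xi\in C$
$$K\varphi_{i\xi}=k(\xi)\,\varphi_{i\xi}\quad\text{almost everywhere}.$$
Let $a\to(1,\dots,1)$. Given $a$, the tuple $b$ has distribution $\psi\omega$, and $c-b\to0$ by (2.2). So $k(\xi)=\int\varphi_{i\xi}\,\psi\,d\omega$. We conclude that
$$\int\chi(a)\,\psi(b)\,\varphi_\xi(c)\,d\nu=\int\chi\,\varphi_\xi\,d\omega\int\psi\,\varphi_\xi\,d\omega$$
for almost all $\xi\in iC$. By analyticity, this holds for all $\xi\in\mathbb C^n$.

### 7.4. End of the proof

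The last identity shows that, for almost all $(a,b)$, the conditional distribution of $c$ satisfies (1.1). By Section 2.2, it has the support stated in Theorem 1.1.

An arbitrary pair $(a,b)$ is a limit of such pairs. By (2.2), the corresponding measures lie in a fixed compact set. Any weak limit of them is a probability measure that satisfies (1.1) and has the stated support.

Finally, the Jack polynomials span the symmetric polynomials, so the measure is unique. This proves both theorems. ∎
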